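\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) \textit{#2}\par\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Minimal separators in even-hole-free graphs\\ with no large creature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{even-hole-free} if it has no induced cycle of even length. A \emph{$k$-creature} is a configuration built around a $k$-edge matching that forces a graph to have at least $2^k$ minimal separators.

We prove that in even-hole-free graphs, creatures are the only cause of many minimal separators: such a graph with $n$ vertices and no $k$-creature has $n^{O(k)}$ of them. The exponent is optimal up to a constant factor. For $k=3$ we obtain $O(n^7)$. These results extend the bound $O(n^8)$ of Chudnovsky, Thomass\'e, Trotignon and Vu\v skovi\'c, which requires all pyramids to be excluded. They hold for all (square, prism, theta, even wheel)-free graphs.
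\end{abstract}

\section{Introduction}

All graphs are finite and simple. We say that $G$ \emph{contains} $F$ when $F$ is isomorphic to an induced subgraph of $G$, and that $G$ is \emph{$F$-free} otherwise. A \emph{hole} is an induced cycle of length at least~4, and a \emph{square} is a hole of length~4.

Chudnovsky, Thomass\'e, Trotignon and Vu\v skovi\'c~\cite{CTTV} proved that (even hole, pyramid)-free graphs have $O(n^8)$ minimal separators. They also gave examples of even-hole-free graphs with exponentially many, so some extra hypothesis is needed. We show that pyramids may be allowed. It is enough to exclude the $k$-creatures for one value of $k$, and the exponent is then linear in~$k$. The main new tool is a rerouting theorem: two holes that agree around two given vertices can be transformed into each other by changing one side at a time.

Section~\ref{s:results} states the results and compares them with earlier work. Section~\ref{s:reroute} proves the rerouting theorem. Section~\ref{s:sep} contains two lemmas on separators, and Section~\ref{s:main} contains the count.

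\subsection*{Notation}

Paths are chordless, and $P^*$ denotes the interior of a path $P$. We identify induced subgraphs with their vertex sets. Connected sets are non-empty. For $A\subseteq V(G)$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. A set $A$ \emph{dominates} $S$ if $S\subseteq N(A)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

Consider a graph made of three paths, any two of which induce a hole. It is a \emph{theta} if the paths join two non-adjacent vertices and are otherwise disjoint. It is a \emph{pyramid} if they join one vertex to the three vertices of a triangle and are otherwise disjoint. It is a \emph{prism} if they are disjoint and join two disjoint triangles. A \emph{wheel} is a hole $H$ together with a vertex $w$ that has at least three neighbors in $H$. It is \emph{even} if the number of these neighbors is even.

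Let $w$ be a vertex outside a hole $H$. A \emph{$w$-sector} is a subpath of $H$ whose two distinct ends are its only neighbors of $w$. As in~\cite{CTTV}, $w$ is \emph{pending} if it has one neighbor in $H$, a \emph{cap} if its neighbors in $H$ form an edge, and a \emph{clone of $p$} if they form a three-vertex path with middle~$p$. Any other vertex with a neighbor in $H$ is \emph{major}. In a theta-free graph, a major vertex has at least three neighbors in $H$.

\section{Results}\label{s:results}

A set $S\subseteq V(G)$ is a \emph{minimal separator} if $G\sm S$ has two distinct components $A,B$ with $N(A)=N(B)=S$. Such components are called \emph{full}.

A \emph{$k$-creature}~\cite{ACDTTV} is a graph whose vertex set is partitioned into connected sets $A,B$ and sets $X=\{x_1,\dots,x_k\}$, $Y=\{y_1,\dots,y_k\}$ such that:
\begin{itemize}
\item $A$ dominates $X$ and $B$ dominates $Y$;
\item the edges between $A\cup X$ and $B\cup Y$ are exactly $x_1y_1,\dots,x_ky_k$.
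\end{itemize}
We call $A,B$ its \emph{bodies} and the edges $x_iy_i$ its \emph{legs}. A graph containing a $k$-creature has at least $2^k$ minimal separators, see~\cite{Gaj}.

We denote by $\cO$ the class of (square, prism, theta, even wheel)-free graphs, also known as square-free odd-signable graphs. It includes all even-hole-free graphs. Let $\cC$ be the class of pyramid-free graphs in $\cO$. The main theorem of~\cite{CTTV} says that graphs in $\cC$ have $O(n^8)$ minimal separators, and that these can be listed in time $O(n^{10})$.

Abrishami, Chudnovsky, Dibek, Thomass\'e, Trotignon and Vu\v skovi\'c~\cite{ACDTTV} proved the bound $n^{18}$ for (theta, pyramid, prism, turtle)-free graphs, where a turtle is a certain graph containing an even wheel. They showed that every 3-creature contains one of these four graphs, so graphs in $\cC$ contain no 3-creature. They also conjectured that graphs with no $k$-creature have at most $n^{f(k)}$ minimal separators, for some function $f$.

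Gartland and Lokshtanov~\cite{GL1} disproved this conjecture, and later bounds exclude a second structure. If the $k$-skinny-ladder is also excluded as an induced minor, Gajarsk\'y et al.~\cite{Gaj} obtain a polynomial of degree $O(k^3(8k^2)^{k+2})$. If $k$-critters are also excluded, Gartland and Lokshtanov~\cite{GL2} obtain a quasi-polynomial bound. Our main result is that in $\cO$ the original conjecture holds, with a linear function $f$.

\begin{theorem}\label{th:main}
Let $k\ge3$, and let $G\in\cO$ be a graph on $n$ vertices that contains no $k$-creature. Then $G$ has at most $n^{250k}$ minimal separators. If $k=3$, it has at most $2n^7$.
\end{theorem}

The case $k=3$ already implies the main theorem of~\cite{CTTV}, including the running time (see the end of Section~\ref{s:main}). It applies to a strictly larger class, which includes for instance the pyramid whose three paths have length~2. In general, if the largest creature of $G\in\cO$ has $c\geq 2$ legs, then the number of minimal separators of $G$ lies between $2^c$ and $n^{O(c)}$.

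We now state the rerouting theorem. Given two holes $H,H'$, call a vertex \emph{fixed} if it lies on both and has the same two neighbors on both. A fixed vertex has degree~2 in $H\cup H'$. Suppose that $\ell,r$ are distinct non-adjacent fixed vertices, and let $u,v$ be the neighbors of $\ell$ on $H$. Deleting $\ell$ and $r$ from a hole of $H\cup H'$ through them leaves two paths. We call the one containing $u$ its \emph{first side}, and the one containing $v$ its \emph{second side}.

\begin{theorem}\label{th:reroute}
Let $H,H'$ be holes in a graph of $\cO$, with two non-adjacent fixed vertices $\ell,r$. Let $P,P'$ be their first sides and $Q,Q'$ their second sides. Then:
\begin{enumerate}
\item $P\cap Q'=P'\cap Q=\emptyset$;
\item there is a sequence of holes $H=H_0,\dots,H_m=H'$ in which consecutive holes have a common side, such that each $H_i$ contains all fixed vertices, has its first side in $P\cup P'$ and has its second side in $Q\cup Q'$.
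\end{enumerate}
\end{theorem}

\subsection*{Lower bound on the exponent}

Let $k\ge3$ and $h\ge2$. Join a vertex to the vertices of a clique $K$ of size $k-1$ by $k-1$ otherwise disjoint paths of length $h$. Every hole has length $2h+1$. Any choice of one internal vertex from each path is a minimal separator. For fixed $k$, this gives $\Omega(n^{k-1})$ minimal separators.

Suppose that this graph contains a $k$-creature. If $K$ contains a leg, then it contains no other vertex of the creature. The creature then has at most one cycle, which is impossible. So $K$ is disjoint from $A\cup X$ or from $B\cup Y$. After contracting $K$, there are still two disjoint connected sets joined by $k$ edges. The cycle space of the contracted graph therefore has dimension at least $k-1$, whereas its dimension is $k-2$.

Hence the best exponent in Theorem~\ref{th:main} is $\Theta(k)$. We have not optimized the constant 250, and we do not know whether the best exponent is exactly $k-1$.

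\section{Rerouting holes in $\cO$}\label{s:reroute}

We use two known results. The first is a consequence of the cutset theorem for proper wheels from~\cite{ACHRS,dSV}, see also~\cite{ACV}. (A vertex with exactly two neighbors in $H$, non-adjacent to each other, would create a theta.)

\begin{theorem}\label{th:wheel}
Let $H$ be a hole in $G\in\cO$ and let $w\notin H$. If a component of $G\sm N[w]$ contains internal vertices of two distinct $w$-sectors, then $w$ has exactly three neighbors in $H$, and two of them are adjacent.
\end{theorem}

A \emph{star cutset} is a set $C$ such that $G\sm C$ is disconnected and $w\in C\subseteq N[w]$ for some vertex $w$. A \emph{2-join} is a partition $(V_1,V_2)$ of $V(G)$, with disjoint non-empty sets $A_i,B_i\subseteq V_i$, such that:
\begin{itemize}
\item the edges between $V_1$ and $V_2$ are all possible edges between $A_1$ and $A_2$ and all possible edges between $B_1$ and $B_2$;
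\item for $i=1,2$, the set $V_i$ contains a path from $A_i$ to $B_i$, and if $|A_i|=|B_i|=1$ then $V_i$ is not itself such a path.
\end{itemize}
The second result is a weak form of the decomposition theorem of da Silva and Vu\v skovi\'c.

\begin{theorem}[\cite{dSV}]\label{th:dec}
Let $G\in\cO$ be connected, with no star cutset and no 2-join. Then $G$ is a clique, a hole or a pyramid, or $G$ has adjacent vertices $x,y$ such that $G\sm\{x,y\}$ is the line graph of a tree.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:reroute}]
Take a counterexample with $|H\cup H'|$ minimum, and let $G$ be the graph induced by $H\cup H'$. It is connected. The holes $H$ and $H'$ have no common side, since otherwise both conclusions hold. Note that a fixed vertex is also fixed for any two holes of $G$ that contain it. In the next claim the roles of $H$ and $H'$ may be exchanged.

\claim{1}{No hole $H''$ is obtained from $H'$ by replacing a subpath $Z$ with a vertex $w\in H\sm H'$, where $Z\not\subseteq H$ and $Z\cap H\subseteq N(w)$.}

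Suppose otherwise. No fixed vertex is adjacent to $w$, so none is in $Z$. Hence $H''$ contains them all and has a common side with $H'$. Let $P'',Q''$ be its sides. Since $Z\not\subseteq H$, the theorem holds for $H,H''$ by minimality. Up to symmetry $w\in P$. By~(i) for $H,H''$ we have $w\in P''$. So $Q''=Q'$ and $P''\subseteq P\cup P'$, and appending $H'$ to the sequence for $H,H''$ gives~(ii). Moreover $P\cap Q'=P\cap Q''=\emptyset$, and $P'\cap Q\subseteq Z\cap Q\subseteq N(w)\cap Q=\emptyset$. So~(i) holds too, a contradiction. This proves~(1).

\claim{2}{$G$ has no star cutset.}

Let $C$ be a star cutset, with $w\in C\subseteq N[w]$. Suppose first that $w$ lies on both holes. Then $H\sm C$ and $H'\sm C$ are paths, and they must be disjoint. So $\ell,r\in N[w]$ and $\{w\}$ is a common side, a contradiction.

We may therefore assume $w\in H\sm H'$. The path $H\sm C$ contains $\ell$. Let $D$ be a component of $G\sm C$ disjoint from this path. Then $D\cap H=\emptyset$, and $D$ is the interior of a subpath of $H'\sm\ell$ whose ends are adjacent to $w$. Let $R$ be the $w$-sector of $H'$ with $\ell\in R^*$, and put $Z=H'\sm R$. Then $D\subseteq Z$, and $R\cup\{w\}$ is a hole.

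By~(1), some $z\in Z\cap H$ is non-adjacent to $w$. It is internal to a $w$-sector of $H'$ other than $R$, and the path $H\sm N[w]$ contains both $z$ and $\ell$. By Theorem~\ref{th:wheel}, there is only one further sector, and it is an edge. Since $D$ contains neither $z$ nor $\ell$, it is empty, a contradiction. This proves~(2).

\claim{3}{$G$ has no 2-join.}

Suppose it has one. As $G$ is square-free, the edges of a hole between $A_1$ and $A_2$ form a path of length at most~2, if there are any. The same holds for $B_1,B_2$. A hole has an even number of edges between $V_1$ and $V_2$, so it is of one of two kinds.
\begin{itemize}
\item It is \emph{split}: it has exactly one vertex in each of $A_1,B_1,A_2,B_2$, and meets each $V_i$ in a path from $A_i$ to $B_i$.
\item It is \emph{based in $V_i$} for some $i$: its vertices in $V_{3-i}$ are at most one vertex of $A_{3-i}$ and at most one of $B_{3-i}$, and their neighbors on the hole are in $V_i$.
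\end{itemize}

Suppose that both $H$ and $H'$ are split. Then $H''=(H'\cap V_1)\cup(H\cap V_2)$ is a hole containing $H\cap H'$. By the definition of a 2-join, $H\cup H''$ misses a vertex of $V_2$ and $H''\cup H'$ misses a vertex of $V_1$. So the theorem holds for both pairs. By~(i) for these pairs, the first side of $H''$ avoids $Q\cup Q'$ and its second side avoids $P\cup P'$. Since $H''$ contains $H\cap H'$, this gives~(i) for $H,H'$. Concatenating the two sequences gives~(ii), a contradiction.

So we may assume that $H'$ is based in $V_1$. Then $H$ is not based in $V_2$. Indeed, if it were, we could assume $\ell\in V_1$ by symmetry. Both neighbors of $\ell$ would then be in $A_2$, or both in $B_2$, which is impossible on $H'$. Thus each of $H,H'$ has at most one vertex in $A_2$ and at most one in $B_2$.

Suppose that $w\in H\cap A_2$ and $a\in H'\cap A_2$ are distinct. Then $w$ is adjacent to both neighbors of $a$ on $H'$, and hence to $a$, because $G$ is square-free. Its only other possible neighbor on $H'$ is the vertex in $B_2$, which would give an even wheel. So $w$ is a clone of $a$, contradicting~(1) with $Z=\{a\}$. Hence $|A_2|=1$, and similarly $|B_2|=1$. Now $V_2=H\cap V_2$ if $H$ is split, and $|V_2|=2$ otherwise. In both cases $V_2$ is a path from $A_2$ to $B_2$, a contradiction. This proves~(3).

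\medskip
Apply Theorem~\ref{th:dec}. As $G$ has two distinct holes, it is not a clique or a hole. If $G$ is a pyramid, then $\ell$ and $r$ lie on the path shared by $H$ and $H'$, which gives a common side.

So $G\sm\{x,y\}$ is the line graph of a tree, for some edge $xy$. Such a line graph has no hole, and has a unique chordless path between any two vertices. In particular $H\sm\{x,y\}$ and $H'\sm\{x,y\}$ are paths. If $\ell,r\notin\{x,y\}$, these paths agree between $\ell$ and $r$. Otherwise, say $\ell=x$. Then $r\neq y$, and the paths agree between $r$ and the neighbor of $\ell$ other than $y$. In both cases $H$ and $H'$ have a common side, a contradiction.
\end{proof}

\section{Two lemmas on separators}\label{s:sep}

A graph in $\cO$ may have exponentially many holes, but their neighborhoods cut off few sets. Let $\cD(G)$ be the family of all components of $G\sm N[J]$, where $J$ ranges over the holes of $G$.

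\begin{lemma}\label{l:few}
If $G\in\cO$ has $n$ vertices, then $|\cD(G)|\le n^{14}$.
\end{lemma}

\begin{proof}
Let $D$ be a component of $G\sm N[J]$. Every vertex of $N(D)$ is pending, a cap, a clone or major with respect to $J$. For distinct $s,s'\in N(D)$, let $M$ be a path from $s$ to $s'$ with $M^*\subseteq D$ (possibly $M$ is an edge).

\claim{1}{Some four vertices of $J$ dominate all non-major vertices of $N(D)$.}

If $s,s'$ are pending, with distinct non-adjacent neighbors in $J$, then $J\cup M$ is a theta. So two vertices dominate the pending vertices. If $s,s'$ are caps on different edges, then $J\cup M$ is a prism or an even wheel. So one vertex dominates the caps.

Finally, let $s,s'$ be clones of distinct non-adjacent vertices $p,p'$. If $ss'$ is an edge, then $s$ has four neighbors on the hole $(J\sm p')\cup\{s'\}$. Otherwise $(J\sm\{p,p'\})\cup M$ is a theta. So the cloned vertices all lie in one edge, and an end of this edge dominates the clones. This proves~(1).

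\claim{2}{The major vertices of $N(D)$ form a clique.}

Let $s,s'$ be major and non-adjacent. Call a subpath of $J$ \emph{good} if it contains a neighbor of $s$ and a neighbor of $s'$. Two anticomplete good paths, together with $M$, would give a theta. Let $R$ be a shortest good path. Then $J\sm N[R]$ is not good, so we may assume that all neighbors of $s$ in $J$ lie in $N[R]$.

Since $s$ is major, $R$ is not a single vertex. So $s$ and $s'$ have no common neighbor in $J$, and the only neighbor of $s$ in $R$ is an end of $R$. As $s$ has at least three neighbors in $J$, the set $J\cap N(R)$ consists of two neighbors of $s$. One of them forms a good edge with the other end of $R$, so $R$ is an edge.

Thus $J$ has five consecutive vertices $v_1,\dots,v_5$ with $N(s)\cap J=\{v_1,v_2,v_4\}$ and $v_3\in N(s')$. The path $J\sm\{v_2,\dots,v_5\}$ contains $v_1$. It also contains a neighbor of $s'$, because $s'$ has at least three neighbors in $J$ and is not adjacent to $v_2$ or $v_4$. So it is good, and it is anticomplete to the good path $v_3v_4$, a contradiction. This proves~(2).

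\medskip
Obtain $G'$ from $G$ by deleting all neighbors outside $J$ of the four vertices in~(1). The graph $G'$ is determined by these vertices and their neighbors on $J$, so there are at most $n^{12}$ choices for it. It contains $D$ and $J$. By~(2), the neighborhood of $D$ in $G'$ is a clique, possibly empty. This clique is dominated by $J$, so it is a minimal separator of $G'$ with full component $D$. At most $n$ minimal separators of $G'$ are cliques (see~\cite{BPS}), and each leaves at most $n$ components.
\end{proof}

Private neighbors of the leaves of a connected dominating set give a creature, as is exploited in~\cite{GL1,Gaj}. By making this creature as large as possible, we obtain a dominating set that remains dominating when it is rerouted.

\begin{lemma}\label{l:dom}
Let $G$ contain no $k$-creature. Let $A,B$ be anticomplete connected sets, let $S\subseteq N(A)\cap N(B)$ and let $Z\subseteq A$. Then there are a connected set $T$ with $Z\subseteq T\subseteq A$, and sets $X=\{x_1,\dots,x_m\}\subseteq A\sm T$ and $Y=\{y_1,\dots,y_m\}\subseteq S$ with $m<k$, such that:
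\begin{enumerate}
\item $T$ dominates $X$, and $x_i$ is the only neighbor of $y_i$ in $T\cup X$;
\item if a connected set $T'$ with $Z\subseteq T'\subseteq A$ meets $T$, dominates $X$ and is anticomplete to $Y$, then $T'\cup X$ dominates $S$;
\item if $|T|\ge2$, then every vertex of $T\sm Z$ is a cutvertex of $T$ or is the only neighbor in $T$ of some vertex of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider all triples $(T,X,Y)$ as in the statement, with no restriction on $m$, such that~(i) holds and $T\cup X$ dominates $S$. One of them is $(A,\emptyset,\emptyset)$. Each gives an $m$-creature with bodies $T$ and $B$, so $m<k$. Choose a triple with $m$ maximum and, subject to this, $|T|$ minimum.

Suppose that $T'$ violates~(ii). Let $R$ be a minimal connected set such that $T'\subseteq R\subseteq T'\cup T$ and $R\cup X$ dominates $S$. Then $R\ne T'$. Let $x$ be a vertex farthest from $T'$ in $R$, so that $R\sm x$ is connected and contains $T'$. By the minimality of $R$, some $y\in S$ has $x$ as its only neighbor in $R\cup X$. Since $R$ is anticomplete to $Y$, the triple $(R\sm x,X\cup\{x\},Y\cup\{y\})$ contradicts the choice of $m$.

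If $t$ violates~(iii), then~(ii) applies to $T\sm t$. The triple $(T\sm t,X,Y)$ then contradicts the choice of $T$.
\end{proof}

\section{The main proof}\label{s:main}

Let $G\in\cO$ have $n\ge2$ vertices and contain no $k$-creature. For each minimal separator $S$, fix two full components $A,B$ and a vertex $b\in B$. Let $T,X,Y$ be given by Lemma~\ref{l:dom} with $Z=\emptyset$. If $W\subseteq A$ dominates $S$, then $B$ is the component of $G\sm N[W]$ containing $b$. So $W$ and $b$ determine $S$. In particular, at most $n^{k+1}$ separators have $|T|=1$.

We assign to the other separators a short code that includes $b,X,Y$ and a vertex of $T$. We then compare two separators $S,\bar S$ with the same code, and use bars for the objects associated with $\bar S$.

\begin{lemma}\label{l:equal}
Suppose that $S$ and $\bar S$ have the same $b,X,Y$, and that $T\cap\bar T\neq\emptyset$. If $\bar T\subseteq A$ and $T\subseteq\bar A$, then $S=\bar S$.
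\end{lemma}

\begin{proof}
By Lemma~\ref{l:dom}(ii), $\bar T\cup X$ dominates $S$. The connected set $\bar B$ is anticomplete to $\bar T\cup X$, so it avoids $S$. As it contains $b$, we have $\bar B\subseteq B$. By symmetry $B=\bar B$, and so $S=\bar S$.
\end{proof}

By symmetry, it will therefore suffice to prove that equal codes imply $\bar T\subseteq A$.

\begin{proof}[Proof of Theorem~\ref{th:main}, general bound]
Let $S$ be a minimal separator with $|T|\ge2$. Then $|X|=|Y|\geq 2$ by Lemma~\ref{l:dom}(iii). Let $A_0$ be the component of $A\sm N(Y)$ that contains $T$. The connected sets $B\cup Y$ and $A_0$ are anticomplete, and $B\cup Y$ dominates $N(A_0)$. Apply Lemma~\ref{l:dom} with $(B\cup Y,A_0,N(A_0),Y)$ in the role of $(A,B,S,Z)$, and call the resulting triple $(U,X',Y')$. Then:
\begin{itemize}
\item $Y\subseteq U\subseteq B\cup Y$, and $U$ is anticomplete to $Y'$;
\item $T$ is anticomplete to $U\cup X'$;
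\item the only edges between $X$ and $U$ are the edges $x_iy_i$.
\end{itemize}
\emph{Mark} one neighbor in $T$ of each vertex of $X$, one neighbor in $U$ of each vertex of $X'$, and all vertices of $Y$. By Lemma~\ref{l:dom}(iii), every unmarked vertex of $T$ or $U$ is a cutvertex of that set. Lemma~\ref{l:dom}(ii) gives the following.

\claim{1}{If $T'\subseteq A$ is connected, contains the marked vertices of $T$ and is anticomplete to $Y$, then $T'\cup X$ dominates $S$. If $U'\subseteq B\cup Y$ is connected, contains the marked vertices of $U$ and is anticomplete to $Y'$, then $U'\cup X'$ dominates $N(A_0)$.}

A \emph{node} is a vertex of $T\cup U$ that is marked or has degree at least~3 in $T\cup U$. All other vertices have degree~2, so deleting the nodes leaves a union of paths, which we call \emph{threads}. A \emph{pin} is a node or an end of a thread. A \emph{segment} is the interior of a thread, when it is non-empty. The segments are pairwise anticomplete. Each has exactly two neighbors in $T\cup U$, and both are pins. Every neighbor of a node in $T\cup U$ is a pin.

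\claim{2}{There are fewer than $12k$ pins in $T$, fewer than $24k$ pins in $U$, and fewer than $12k$ segments.}

Let $F\in\{T,U\}$ have $\mu$ marked vertices. Consider the incidence tree between the vertices and the blocks of $F$. Its leaves are marked vertices, so its degrees that are at least~3 sum to less than $3\mu$. A vertex of degree at least~3 in $F$ lies in at least three blocks, or in a block with at least three vertices. So $F$ has at most $4\mu$ nodes. Every edge incident with a thread is a bridge. Hence the threads, viewed as edges between nodes, form a forest, and there are at most $4\mu$ of them. So $F$ has at most $12\mu$ pins. Finally, $\mu<k$ for $T$ and $\mu<2k$ for $U$. This proves~(2).

\medskip
Call $D\in\cD(G)$ \emph{clean} if every segment is contained in $D$ or anticomplete to $D$. A clean set \emph{distinguishes} two segments if it contains exactly one of them. Two segments are \emph{equivalent} if no clean set distinguishes them. By refining a partition of the segments one clean set at a time, we find a family of fewer than $12k$ clean sets that distinguishes all inequivalent pairs. The \emph{code} of $S$ consists of:
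\begin{itemize}
\item the vertex $b$, the sets $X,Y,X',Y'$, and the set of vertices of $X$ with exactly one neighbor in $T$;
\item the set of pins in $T$ and the set of pins in $U$;
\item for each segment, a triple made of one of its vertices and its two neighboring pins;
\item the chosen family of clean sets.
\end{itemize}
By~(2) and Lemma~\ref{l:few}, the number of codes is at most
\[
n^{1+5k}\cdot n^{36k}\cdot n^{3\cdot12k}\cdot n^{14\cdot12k}=n^{245k+1}.
\]
Since $n^{245k+1}+n^{k+1}\le n^{250k}$, it remains to show that the code determines $S$.

Let $\bar S$ have the same code. For each segment $\alpha$, let $\bar\alpha$ be the segment of $\bar T\cup\bar U$ with the same triple.

\claim{3}{If $\alpha$ and $\beta$ are inequivalent, then $\bar\alpha$ is anticomplete to $\beta$.}

Some set $D$ of the code distinguishes $\alpha$ and $\beta$, and $D$ is clean for $\bar S$ as well. Since $\alpha$ and $\bar\alpha$ share a vertex, both are contained in $D$ or both are anticomplete to it. So one of $\bar\alpha,\beta$ is contained in $D$ and the other is anticomplete to $D$. This proves~(3).

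\medskip
The pins of $\bar T$ are in $T$. So, to prove $\bar T\subseteq A$, we fix a segment $\alpha\subseteq T$ and show that $\bar\alpha\subseteq A_0$. Let $\cE$ be the equivalence class of $\alpha$.

Each of the two components of $T\sm\alpha$ contains a vertex that is not a cutvertex of $T$. Let $P$ be a path of $T$ between two such vertices, so that $\alpha\subseteq P$. By Lemma~\ref{l:dom}(iii), we may number $X$ so that the two ends of $P$ are the unique neighbors in $T$ of $x_1$ and of $x_2$ respectively. If $x_1x_2$ is an edge, put $Q=\emptyset$. Otherwise let $Q$ be a path of $U$ from $y_1$ to $y_2$. In both cases $J=P\cup Q\cup\{x_1,x_2\}$ is a hole.

\claim{4}{Every segment of $\cE$ lies on $J$. Replacing each $\beta\in\cE$ by $\bar\beta$ turns $J$ into a hole $J'$. The vertices $x_1,x_2$ and all nodes on $J$ are fixed for $J,J'$.}

The ends of $P$ and $Q$ are nodes, so every thread is contained in $J$ or disjoint from it. The neighbors of $x_1,x_2$ in $T\cup U$ are nodes too. Hence every segment is contained in $J$ or anticomplete to it. It follows that all components of $G\sm N[J]$ are clean, and that they distinguish $\alpha$ from every segment not on $J$.

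The paths $\bar\beta$ for $\beta\in\cE$ are pairwise anticomplete. Each joins the same two pins as $\beta$ and is anticomplete to the other pins. By~(3), they are anticomplete to all segments outside $\cE$. By the code, each of $x_1,x_2$ has exactly one neighbor in $\bar T$ and one in $\bar U$, and these are pins. So $J'$ is a hole. The last assertion holds because the neighbors on $J$ of the listed vertices are not in segments. This proves~(4).

\medskip
Let $P',Q'$ be the results of this replacement in $P,Q$. Thus $\bar\alpha\subseteq P'\subseteq T\cup\bar T$ and $Q'\subseteq U\cup\bar U$. The sets $T\sm P$ and $U\sm Q$ consist of pins and of segments outside $\cE$. So~(3), together with the fact that $\bar T$ is anticomplete to $\bar U\cup X'$, gives the following.

\claim{5}{$P\cup P'$ is anticomplete to $(U\sm Q)\cup X'$, and $Q\cup Q'$ is anticomplete to $T\sm P$.}

If $Q=\emptyset$, then $P'$ avoids $N(A_0)$ by~(1) and~(5). Its ends are in $A_0$, so $P'\subseteq A_0$ and we are done.

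Otherwise, apply Theorem~\ref{th:reroute} to $J,J'$ with $\ell=x_1$ and $r=x_2$. Let $P_i\subseteq P\cup P'$ and $Q_i\subseteq Q\cup Q'$ be the sides of the $i$-th hole of the sequence, and put
\[
T_i=(T\sm P)\cup P_i,\qquad U_i=(U\sm Q)\cup Q_i .
\]
By~(4), $P_i$ contains all nodes of $P$ and $Q_i$ contains all nodes of $Q$. A vertex of $P$ with a neighbor in $T\sm P$ is a node, and likewise for $Q$ and $U$. So $T_i$ and $U_i$ are connected, and contain the marked vertices of $T$ and $U$ respectively. By~(5), $T_i$ is anticomplete to $U_i\cup X'$, and in particular to $Y$. Since $U_i\subseteq U\cup\bar U$, the set $U_i$ is anticomplete to $Y'$, and $U_i\sm Y$ is anticomplete to $X$.

\claim{6}{For every $i$, we have $T_i\subseteq A_0$ and $U_i\subseteq B\cup Y$.}

This is true for $i=0$. Assume it for $i$. Suppose first that $U_{i+1}=U_i$. By~(1), $U_i\cup X'$ dominates $N(A_0)$. So the connected set $T_{i+1}$ avoids $N(A_0)$. As it meets $A_0$, it is contained in $A_0$.

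Suppose now that $T_{i+1}=T_i$. By~(1), $T_i\cup X$ dominates $S$, so $U_{i+1}\sm Y$ avoids $S$. Each component of $U_{i+1}\sm Y$ contains a neighbor of a vertex of $Y$. This neighbor is a pin of $U$, because the vertices of $Y$ are nodes of both $U$ and $\bar U$. It therefore lies in $B$, and so does its component. This proves~(6).

\medskip
For the last hole of the sequence, (6) gives $\bar\alpha\subseteq P'\subseteq A_0$, as required.
\end{proof}

When $k=3$, the set $T$ is a path and a much shorter code suffices.

\begin{proof}[Proof of Theorem~\ref{th:main} for $k=3$]
At most $n^7$ separators $S$ are dominated by six or fewer vertices of $A$. Consider any other $S$. Then $|X|\le2$ and $|T|\ge5$. By Lemma~\ref{l:dom}(iii), $T$ has exactly two vertices that are not cutvertices. So $T$ is a path $t_1\dots t_h$ and $X=\{x_1,x_2\}$, where the unique neighbors of $x_1$ and $x_2$ in $T$ are $t_1$ and $t_h$ respectively.

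Suppose that $x_1x_2$ is an edge. Some $s\in S$ is anticomplete to $\{x_1,x_2,t_1,t_2,t_{h-1},t_h\}$. Let $x_1\dots zs$ be a path with interior in $B\cup\{y_1\}$. Then $t_2t_1$, $t_{h-1}t_h$ and $sz$ are the legs of a 3-creature. One body is $t_3\dots t_{h-2}$, and the other consists of $x_2$ and the vertices of this path before $z$. So $x_1x_2$ is not an edge.

Give $S$ the code $(b,x_1,x_2,y_1,y_2,t_1,t_h)$. There are at most $n^7$ codes. Let $\bar S$ have the same code. We show that $\bar T\subseteq A$.

\medskip\noindent\textbf{Case 1:} $y_1y_2$ is an edge.

The set $T^*\cup\bar T^*$ is connected, for otherwise $T$, $\bar T$ and $t_1x_1y_1y_2x_2t_h$ form a theta. It is anticomplete to $X\cup Y$. Let $C$ be the component of $(T^*\cup\bar T^*)\cap A$ that contains $T^*$. If $\bar T\not\subseteq A$, then some $s\in\bar T^*\cap S$ has a neighbor in $C$. Take a shortest path from $Y$ to $s$ with interior in $B$, and let $z\in B$ be the neighbor of $s$ on it. Then $t_1x_1$, $t_hx_2$ and $sz$ are the legs of a 3-creature. One body is $C$, and the other consists of $Y$ and the vertices of the path before $z$. This is a contradiction.

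\medskip\noindent\textbf{Case 2:} $y_1y_2$ is not an edge.

Let $Q$ and $\bar Q$ be paths from $y_1$ to $y_2$ with interiors in $B$ and $\bar B$ respectively. Apply Theorem~\ref{th:reroute} to the holes $T\cup X\cup Q$ and $\bar T\cup X\cup\bar Q$, with fixed vertices $x_1,x_2$. Let $P_i,Q_i$ be the sides of the $i$-th hole, where $P_0=T$. We prove by induction that $P_i\subseteq A$ and $Q_i^*\subseteq B$. If this holds for $i$, then $P_i\cup X$ dominates $S$ by Lemma~\ref{l:dom}(ii).

If $P_{i+1}=P_i$, then $Q_{i+1}^*$ avoids $S$. It lies in $B$, since otherwise $Q_i$, $Q_{i+1}$ and $y_1x_1P_ix_2y_2$ form a theta.

Suppose now that $Q_{i+1}=Q_i$ and that $P_{i+1}$ contains some $s\in S$. Then $s$ is anticomplete to $X\cup Q_i$, so it has a neighbor in $P_i$. Take a shortest path from $Q_i^*$ to $s$ with interior in $B$, and let $z$ be the neighbor of $s$ on it. Then $x_1y_1$, $x_2y_2$ and $sz$ are the legs of a 3-creature. One body is $P_i$, and the other consists of $Q_i^*$ and the vertices of the path before $z$. This contradiction shows that $P_{i+1}\subseteq A$.

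The last hole of the sequence gives $\bar T\subseteq A$.
\end{proof}

\subsection*{Algorithmic consequences}

The minimal separators of any graph can be listed in time $O(n^3)$ per separator~\cite{BBC}. For graphs in $\cO$ with no $k$-creature this takes time $n^{O(k)}$, and time $O(n^{10})$ when $k=3$. By~\cite{BT1,BT2,FTV}, Treewidth, Minimum Fill-In, Maximum Weight Independent Set and Feedback Vertex Set can then be solved in time $n^{O(k)}$ on these graphs.

For independent sets, other methods apply to all even-hole-free graphs. A quasi-polynomial algorithm is given in~\cite{CGHLS}, and the recent preprint~\cite{MIS} gives a polynomial algorithm for Maximum Independent Set.

\end{document}
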